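\documentclass[11pt, oneside]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hn}{\mathcal{H}^n}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Div}{div}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{\textsc{Remark}}
\numberwithin{equation}{section}

\title[Two constant projection functions]{Two constant projection functions characterize the ball: new cases of Nakajima's problem}
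\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52A20, 52A39, 53A07}

\begin{document}

\begin{abstract}
A convex body in $\R^{n+1}$ has \emph{constant $i$-brightness} if all its $i$-dimensional orthogonal projections have the same volume. Nakajima's problem, in its general form, asks whether a body of constant $i$-brightness and constant $j$-brightness, $i<j$, must be a ball. We show that it must, without any regularity assumption, for every pair $(i,j)$ other than $(1,n)$ and $(n-1,n)$. For bodies with $C^2$ boundary we also settle the pair $(n-1,n)$, one of the two pairs left open by Howard and Hug. For such bodies only the pair $(1,n)$, $n\geq3$, now remains. Both results are obtained by subtracting a ball from the body and studying the resulting \emph{formal core}.

\vspace{0.3cm}

\noindent{\it Keywords:} constant width; constant brightness; Nakajima's problem; inner parallel body; Steiner formula.
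\end{abstract}

\maketitle

\section{Introduction}

A ball casts the same shadow in every direction. It is a classical question of geometric tomography how much of this information is needed to recognize it. Given a convex body $K\subset\R^{n+1}$ and $1\leq i\leq n$, the \emph{$i$-th projection function} of $K$ is
\[
P\mapsto \Vol_i(K|P),
\]
where $P$ runs over the $i$-dimensional linear subspaces and $K|P$ is the orthogonal projection. For $i=1$ this is the width of $K$, and for $i=n$ it is the brightness.

One constant projection function is not enough. Non-spherical bodies of constant width have long been known, Blaschke \cite{Bl} found one of constant brightness in $\R^3$, and Firey \cite{Fi} gave examples for every $i$. On the other hand, Nakajima \cite{Na} proved in 1926 that a smooth body in $\R^3$ of constant width \emph{and} constant brightness is a ball. This led to the following question (see \cite[Chapter 3]{Ga} and \cite{HH1,Hug} for its history).

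\begin{problem}[Nakajima's problem]
Let $1\leq i<j\leq n$. If the $i$-th and the $j$-th projection functions of a convex body in $\R^{n+1}$ are constant, must the body be a ball?
\end{problem}

In $\R^3$ the smoothness assumption was removed eighty years later by Howard \cite{Ho}. In higher dimensions, Howard and Hug \cite{HH1} gave a positive answer for bodies with $C^2$ boundary of positive curvature, for all pairs except $(1,n)$ and $(n-1,n)$.

Less is known for general convex bodies. Howard and Hug \cite{HH2} treated the pairs $(1,j)$ with $j<(n+2)/2$, and the pair $(1,3)$ in $\R^5$. Hug \cite{Hug} then settled all pairs with $j\leq n-1$ except $(1,n-1)$. To our knowledge this is where the problem stands. The pair $(1,n-1)$ is open for general bodies when $n\geq5$. For $n\geq3$, so is every pair that involves the brightness, and $(1,n)$ and $(n-1,n)$ are open even for $C^\infty$ bodies.

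In this paper we solve the problem for general convex bodies in all the cases covered by the smooth theorem of Howard and Hug. We also solve one of their two exceptional cases under their smoothness assumption.

\subsection{Further motivation.}

Our use of the core and the Steiner formula in Lemma~\ref{Lem:1n-1} comes from the work of Chernov, Drach and Tatarko \cite{CDT} on the reverse isoperimetric problem. They write a body in which a ball rolls freely as the Minkowski sum of that ball and a \emph{core}. The Steiner formula for inner parallel bodies expresses the core in terms of the body, and this controls the second differences of consecutive quermassintegrals. The extremal bodies are recognized by the low dimension of their cores, and Kubota's formula carries the information from one dimension to another.

Nakajima's problem is also a reverse problem. By Kubota's formula, the two constants in it are quermassintegrals of $K$, so they satisfy an isoperimetric inequality that is strict unless $K$ is a ball. What has to be proved is the opposite inequality.

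The balls that we need to subtract do not in general roll freely inside $K$. We subtract them formally, and the core becomes a front with cusps and self-intersections, a \emph{hedgehog} in the sense of \cite{LLR}. We use it in two ways. First, we show that a Steiner formula survives on a part of the front. Being polynomial in the radius, it forbids a multiple radius of curvature to jump, even on a non-smooth body. Second, for the pair $(n-1,n)$, a second difference over three consecutive indices produces an elliptic equation for the formal core.

\subsection{The main results.}

Throughout, a \emph{convex body} is a compact convex set with interior points, $B$ is the unit ball in $\R^{n+1}$, and $\omega_i$ is the volume of the $i$-dimensional unit ball.

\begin{definition}[Constant $i$-brightness]
A convex body $K\subset\R^{n+1}$ has \emph{constant $i$-brightness} if there is a number $b_i$ such that $\Vol_i(K|P)=b_i\,\omega_i$ for every $i$-dimensional linear subspace $P$.
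\end{definition}

\begin{MainTheorem}[Nakajima's problem for general convex bodies]\label{Thm:A}
Let $1\leq i<j\leq n$, with $(i,j)\neq(1,n)$ and $(i,j)\neq(n-1,n)$. Then every convex body in $\R^{n+1}$ of constant $i$-brightness and constant $j$-brightness is a ball.
\end{MainTheorem}

The new cases are $(1,n-1)$ for $n\geq5$, and $(i,n)$ for $2\leq i\leq n-2$. The second result is new for every $n\geq3$, however smooth the body is.

\begin{MainTheorem}[The two top projection functions]\label{Thm:B}
Let $n\geq2$. Then every convex body in $\R^{n+1}$ with $C^2$ boundary, constant $(n-1)$-brightness and constant $n$-brightness is a ball.
\end{MainTheorem}

We do not settle the pair $(1,n)$ for $n\geq 3$, and we do not remove the $C^2$ assumption from Theorem~\ref{Thm:B}.

Section~\ref{Sec:Background} collects the background and puts the hypothesis into local form. In Section~\ref{Sec:Gap} we prove that a multiple radius of curvature cannot jump. Theorem~\ref{Thm:A} is proved in Section~\ref{Sec:A}, and Theorem~\ref{Thm:B} in Section~\ref{Sec:B}. Section~\ref{Sec:Remarks} contains a corollary and a discussion of the remaining cases.

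\section{General background on projections and radii of curvature}\label{Sec:Background}

Our reference for convex geometry is \cite{Sch}. If $K$ has constant $i$-brightness, then Kubota's formula gives $b_i=W_{n+1-i}(K)/\omega_{n+1}$, where $W_q$ is the quermassintegral of order $q$. The isoperimetric inequalities between quermassintegrals \cite[Chapter 7]{Sch} therefore take the following form.

\begin{lemma}[Isoperimetric inequality]\label{Lem:Iso}
If $K$ has constant $i$-brightness and constant $j$-brightness, $i<j$, then $b_j^{1/j}\leq b_i^{1/i}$. Equality holds only if $K$ is a ball.\qed
\end{lemma}

Let $h$ be the support function of $K$. By Aleksandrov's theorem, $h$ is twice differentiable at $u$ and at $-u$ for almost every $u\in\Sph^n$. For such $u$, let $X=X(u)$ and $Y=Y(u)$ be the restrictions to $u^\perp$ of the Hessians of $h$ at $u$ and at $-u$. Both are positive semidefinite. For a subspace $E\subset u^\perp$ we write $X|_E$ for the restriction of $X$ to $E$ as a quadratic form.

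The operators $X(u)$ do not see the singular part of the Hessian of $h$. For this reason we also use the $C^{1,1}$ hypersurface
\[
\Sigma:=\partial(K+B),
\]
with its area measure $\Hn$ and its Lipschitz outer normal $N\colon\Sigma\to\Sph^n$. Note that $p-N(p)\in\partial K$ for $p\in\Sigma$. We call $p$ \emph{regular} if $N$ is differentiable at $p$. Almost every point is regular, and at a regular point $\Sigma$ has principal curvatures $1\geq k_1\geq\dots\geq k_n\geq0$. The numbers
\[
r_l(p):=\frac1{k_l(p)}-1,\qquad 0\leq r_1\leq\dots\leq r_n\leq\infty,
\]
are the \emph{generalized radii of curvature} of $K$.

The Jacobian of $N$ is $k_1\cdots k_n$, and the area formula gives two facts that we use freely. First, almost every $u\in\Sph^n$ equals $N(p)$ for exactly one point $p$. This point is regular, and its radii are finite and equal to the eigenvalues of $X(u)$; we denote them by $r_l(u)$. Second, a property that holds for almost every direction holds at $N(p)$ for almost every $p$ with $r_n(p)<\infty$.

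Part (a) of the next lemma is the starting point of \cite{HH2,Hug}. Part (b) controls the points with an infinite radius.

\begin{lemma}[Local form of constant brightness]\label{Lem:Local}
Let $K$ have constant $i$-brightness.
\begin{enumerate}
\item[(a)] If $h$ is twice differentiable at $u$ and $-u$, then
\begin{equation}\label{Eq:Local}
\det(X|_E)+\det(Y|_E)=2b_i\quad\text{for every $i$-dimensional subspace }E\subset u^\perp.
\end{equation}
\item[(b)] If $r_n(p)=\infty$ at a regular point $p$, then at most $i-1$ of the radii at $p$ are non-zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $u\in\Sph^n$ and an $i$-dimensional subspace $E\subset u^\perp$, and put $L=E\oplus\R u$. The body $K|L$ has constant brightness in $L$. By Cauchy's projection formula and the injectivity of the cosine transform on even measures, its surface area measure $S$ satisfies
\begin{equation}\label{Eq:Measure}
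S(A)+S(-A)=2b_i\,\sigma(A)
\end{equation}
for all Borel sets $A$, where $\sigma$ is the spherical Lebesgue measure on $\Sph^n\cap L$.

Let $g(w)=h(u+w)$ for $w\in E$. For a compact set $D\subset E$, let $\widehat D$ be the radial projection of $u+D$ to the sphere. The subdifferential image $\partial g(D)$ is the projection to $E$ of the part of the boundary of $K|L$ with normals in $\widehat D$. Hence, as $D$ shrinks to the origin,
\begin{equation}\label{Eq:Chart}
S(\widehat D)=(1+o(1))\Vol_i(\partial g(D)),\qquad \sigma(\widehat D)=(1+o(1))\Vol_i(D).
\end{equation}

(a) Let $D$ be a ball shrinking to its center $0$. Since $g$ is convex and twice differentiable at $0$, the ratio $\Vol_i(\partial g(D))/\Vol_i(D)$ tends to $\det(X|_E)$; see \cite[Section 4]{Mc}. The same applies at $-u$, and \eqref{Eq:Local} follows from \eqref{Eq:Measure} and \eqref{Eq:Chart}.

(b) Suppose that $i$ radii at $p$ are non-zero, one of them being infinite. Let $u=N(p)$ and $z=p-u$, and let $E$ be spanned by the corresponding principal directions $e_l$. Choose finite numbers $0<\rho_l<r_l$ with $\prod\rho_l>2^{i+1}b_i$.

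For small $t=(t_l)$ the hypersurface $\Sigma$ contains a point
\[
p+\sum t_le_l-\Big(\tfrac12\sum k_lt_l^2+o(|t|^2)\Big)u .
\]
Take its scalar product with $u+w$, choosing $t_l=(1+\rho_l)w_l$. We have $k_l(1+\rho_l)<1$ and $h_{K+B}(u+w)\leq g(w)+1+|w|^2/2$. Therefore
\[
g(w)\geq\langle z,u+w\rangle+\tfrac12\sum\rho_lw_l^2
\]
for small $w$, with equality at $w=0$.

Let $D=\{\sum\rho_lw_l^2\leq\delta^2\}$ with $\delta$ small. If $\sum v_l^2/\rho_l<\delta^2/4$, then $g(w)-\langle z+v,w\rangle$ attains its minimum over $D$ in the interior. So $\partial g(D)$ contains a translate of the ellipsoid of all such $v$, and
\[
\Vol_i(\partial g(D))\geq2^{-i}\Big(\prod\rho_l\Big)\Vol_i(D).
\]
As $\delta\to0$, this contradicts \eqref{Eq:Measure} and \eqref{Eq:Chart}.
\end{proof}

\begin{definition}[Formal core]
For $t>0$, the \emph{formal core} of $K$ at distance $t$ is the map
\[
F_t\colon\Sigma\to\R^{n+1},\qquad F_t(p)=p-(1+t)N(p).
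\]
Its \emph{index} at a regular point is $\ind_t(p):=\#\{l: r_l(p)<t\}=\#\{l:(1+t)k_l(p)>1\}$.
\end{definition}

If $K=K_c+tB$ for a convex set $K_c$, then $K_c$ is the core in the sense of \cite{CDT}, the map $F_t$ parametrizes its boundary, and the index vanishes. In general $F_t$ parametrizes the hedgehog with support function $h-t$.

\section{A multiple radius of curvature cannot jump}\label{Sec:Gap}

The radii of a general convex body are only measurable functions, and they can jump. The goal of this section is the following substitute for the intermediate value theorem.

\begin{theorem}[No jumps for multiple radii]\label{Thm:Gap}
Let $K\subset\R^{n+1}$ be a convex body, and let $1\leq k<n$ and $0<a<b$. Suppose that at almost every point of $\Sigma$
\[
r_k=r_{k+1}\quad\text{and}\quad r_k\notin(a,b).
\]
Then either $r_k(u)\leq a$ for almost every $u\in\Sph^n$, or $r_k(u)\geq b$ for almost every $u\in\Sph^n$.
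\end{theorem}

The first hypothesis means that the formal cores have no points of index $k$. As in Morse's lacunary principle, the points of lower index then separate from the rest; the next lemma makes this precise. (For a different result on the index of a non-smooth Hessian, see \cite{GT25}.)

Fix $e\in\Sph^n$, let $\pi$ be the orthogonal projection onto $e^\perp$, and put
\[
\Delta_t:=\langle N,e\rangle\prod_{l=1}^n\big(1-(1+t)k_l\big).
\]
This is the signed Jacobian of $\pi\circ F_t$.

\begin{lemma}[Truncation of the formal core]\label{Lem:Morse}
For every $t>0$, every $k\geq1$ and every continuous function $\phi$ on $e^\perp$,
\begin{equation}\label{Eq:Morse}
\bigg|\int_{\{\ind_t<k\}}\phi(\pi F_t)\,\Delta_t\,d\Hn\bigg|\leq\int_{\{\ind_t=k\}}\big|\phi(\pi F_t)\,\Delta_t\big|\,d\Hn .
\end{equation}
\end{lemma}

\begin{proof}
Put $\tau=1+t$. All terms in \eqref{Eq:Morse} make sense for any closed convex $C^{1,1}$ hypersurface $\Sigma$. We first assume that $\Sigma$ is of class $C^\infty$.

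Let $G(p)=p+\tau N(p)$. By Sard's theorem, almost every $v\in e^\perp$ is a regular value of both $\pi F_t$ and $\pi G$. Fix such a $v$. For $s\in\R$ put
\[
f_s(p)=|p-v-se|^2-\tau^2,\qquad \Sigma_s=\{p\in\Sigma:f_s(p)\leq0\},\qquad
\chi(s)=\sum_{m<k}(-1)^m\dim H_m(\Sigma_s;\R).
\]
The set $\Sigma_s$ is empty for large $|s|$, and $\chi$ is locally constant wherever $0$ is a regular value of $f_s$. A point $p$ is critical for $f_s$ with value $0$ in exactly two situations.
\begin{enumerate}
\item[(i)] $F_t(p)=v+se$. The Hessian of $f_s$ at $p$ is $2(\Id-\tau\,dN)$. It is non-degenerate of index $\ind_t(p)$, and $\partial_sf_s(p)=-2\tau\langle N,e\rangle\neq0$.
\item[(ii)] $G(p)=v+se$. The Hessian is $2(\Id+\tau\,dN)$, of index $0$, and $\partial_sf_s(p)=2\tau\langle N,e\rangle\neq0$.
\end{enumerate}
There are finitely many such pairs $(p,s)$.

Let $s_0$ be one of these values of $s$. Choose $\varepsilon>0$ so that $0$ is the only critical value of $f_{s_0}$ in $[-\varepsilon,\varepsilon]$. For $s$ near $s_0$, the topology of $\{f_s\leq-\varepsilon\}$ does not depend on $s$. The critical points above persist, and their critical values cross $0$ with speed $\partial_sf_s(p)$. By Morse theory \cite{Mi}, for $s\neq s_0$ the set $\Sigma_s$ is obtained, up to homotopy, from $\{f_s\leq-\varepsilon\}$ by attaching one cell for each of these points whose value is negative.

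Attaching an $m$-cell either raises the $m$-th Betti number by one or lowers the $(m-1)$-th by one. So it changes $\chi$ by $(-1)^m$ if $m<k$, by at most one if $m=k$, and not at all if $m>k$. Thus a point of type (i) and index $m<k$ contributes
\[
(-1)^m\sgn\langle N,e\rangle=\sgn\Delta_t
\]
to the jump of $\chi$. Since $G(\Sigma)$ is a convex hypersurface, there are either no points of type (ii), or two with opposite signs of $\langle N,e\rangle$. Their contributions cancel. The jumps of $\chi$ add up to zero, and hence
\[
\Big|\sum_{\pi F_t(p)=v,\ \ind_t(p)<k}\sgn\Delta_t(p)\Big|\leq\#\{p:\pi F_t(p)=v,\ \ind_t(p)=k\}.
\]
Multiplying by $|\phi(v)|$, integrating over $v$ and applying the area formula, we obtain \eqref{Eq:Morse}.

Now let $\Sigma=\partial(K+B)$ be arbitrary, with the origin inside $K$. The gauge function of $K+B$ is convex, and it is $C^{1,1}$ away from the origin. Average it over rotations against a smooth approximate identity on $SO(n+1)$. This gives convex gauges, smooth away from the origin, which converge on $\Sph^n$ in $C^1$ and in $W^{2,2}$, with uniformly bounded second derivatives. Along a subsequence the second derivatives converge almost everywhere.

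Parametrize the corresponding hypersurfaces radially over $\Sph^n$. Positions, normals and area elements converge uniformly, and the principal curvatures converge boundedly almost everywhere. At almost every point where the limit has $\Delta_t\neq0$, the index is eventually equal to that of the limit. Where the limit has $\Delta_t=0$, the integrands tend to zero. So \eqref{Eq:Morse} passes to the limit by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Gap}]
Let $U=\{p\in\Sigma:r_k(p)\geq b\}$ and $t\in(a,b)$. The set $\{\ind_t=k\}=\{r_k<t\leq r_{k+1}\}$ is null, and the set $\{\ind_t<k\}=\{r_k\geq t\}$ coincides with $U$ up to a null set. Lemma~\ref{Lem:Morse} gives
\begin{equation}\label{Eq:Steiner}
\int_U\phi\big(\pi p-\tau\,\pi N\big)\,\langle N,e\rangle\prod_{l=1}^n(1-\tau k_l)\,d\Hn=0\qquad\text{for all }\tau\in(1+a,1+b).
\end{equation}

Let $\phi$ be a homogeneous polynomial of degree $d$. As in the Steiner formula, the left-hand side of \eqref{Eq:Steiner} is then a polynomial in $\tau$. All its coefficients vanish. Put $U'=\{u\in\Sph^n:r_k(u)\geq b\}$. The coefficient of $\tau^{n+d}$ and the area formula give
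\[
0=\int_U\phi(\pi N)\,\langle N,e\rangle\,k_1\cdots k_n\,d\Hn=\int_{U'}\phi(\pi u)\,\langle u,e\rangle\,du .
\]
Write the two hemispheres as graphs $w\mapsto w^\pm=w\pm\sqrt{1-|w|^2}\,e$ over $B\cap e^\perp$. The last identity becomes
\[
\int_{B\cap e^\perp}\phi(w)\,\big(\mathbf 1_{U'}(w^+)-\mathbf 1_{U'}(w^-)\big)\,dw=0,
\]
and by linearity it holds for all polynomials $\phi$. Hence, up to a null set, $U'$ is invariant under the reflection in $e^\perp$. The direction $e$ was arbitrary, and reflections generate the orthogonal group. Therefore $U'$ or its complement is null.
\end{proof}

\begin{remark}
It is essential that the hypotheses hold on $\Sigma$, and not only on the sphere. For the convex hull of two balls of different radii, with $n\geq3$, we have $r_1=r_2$ almost everywhere, while $r_1(u)$ takes just two values. The intermediate values are taken on the conical part, where $r_n=\infty$.
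\end{remark}

\section{Proof of the result for general convex bodies (Theorem~\ref{Thm:A})}\label{Sec:A}

We begin with the algebraic consequences of \eqref{Eq:Local}. Statements of this kind go back to \cite{HH1,HH2,Hug}; we prove the version that we need. For a set of indices $S$ we write $x_S=\prod_{l\in S}x_l$. The cofactor matrix is denoted by $\cof$, so that $\det(X|_{\eta^\perp})=\langle(\cof X)\eta,\eta\rangle$ for unit vectors $\eta$.

\begin{lemma}[Structure of the radii]\label{Lem:Algebra}
Let $2\leq i\leq n-2$, and let $X,Y$ be positive semidefinite operators on an $n$-dimensional Euclidean space that satisfy \eqref{Eq:Local} with $b_i>0$. Then there are $\mu,\mu'\geq0$ with $\mu^i+\mu'^{\,i}=2b_i$ such that one of the following holds:
\begin{enumerate}
\item[(R)] $X=\diag(\mu,\dots,\mu,x_n)$ and $Y=\diag(\mu',\dots,\mu',y_n)$ in some orthonormal basis;
\item[(D)] $\mu=0$, $X$ has rank less than $i$, and $Y=\mu'\Id$; or the same with $(X,\mu)$ and $(Y,\mu')$ interchanged.
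\end{enumerate}
In both cases, the second and third smallest eigenvalues of $X$ equal $\mu$, and those of $Y$ equal $\mu'$.
\end{lemma}

\begin{proof}
If both operators had a kernel, then a subspace $E$ meeting both kernels non-trivially would violate \eqref{Eq:Local}. So we may assume that $Y$ is positive definite. Take an orthonormal eigenbasis of $X$, and let $E'$ be spanned by $i+1$ of its vectors. Applying \eqref{Eq:Local} to the hyperplanes of $E'$ gives
\[
\cof(X|_{E'})+\cof(Y|_{E'})=2b_i\Id .
\]
Hence $Y|_{E'}$ is diagonal for every such $E'$, and so $Y$ is diagonal.

Let $P_l=(x_l,y_l)$ be the pairs of eigenvalues. Then $x_I+y_I=2b_i$ whenever $|I|=i$. Subtracting two such equations, we get
\begin{equation}\label{Eq:Diff}
x_S(x_l-x_m)+y_S(y_l-y_m)=0\qquad\text{if }|S|=i-1\text{ and }l,m\notin S .
\end{equation}
If fewer than $i$ of the $x_l$ are positive, then $y_I=2b_i$ for all $I$, which gives (D). Assume that at least $i$ of them are positive.

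\emph{Claim.} If $P_l\neq P_m$, and $x_s>0$ for at least $i-1$ indices $s\neq l,m$, then all points $P_s$ with $s\neq l,m$ coincide and have $x_s>0$.

Indeed, \eqref{Eq:Diff} shows that $x_l\neq x_m$, and that $x_S/y_S$ is the same for all $S$ avoiding $l$ and $m$. This common value is positive. Since $1\leq|S|<n-2$, all ratios $x_s/y_s$ with $s\neq l,m$ equal one number $c>0$. For two such indices $s,s'$, equation \eqref{Eq:Diff} reads $(c\,x_S+y_S)(y_s-y_{s'})=0$. This proves the claim.

If all the points coincide, then (R) holds. Otherwise, choose $m$ with $x_m$ minimal and $l$ with $P_l\neq P_m$. The claim applies, so the other $n-2$ points equal one point $P$ with positive coordinates. One of $P_l,P_m$ differs from $P$. Apply the claim to this point and a copy of $P$, which is possible because $n-3\geq i-1$. It shows that the other one equals $P$. This gives (R).

The last assertion follows from $n\geq4$ in case (R), and from $n-i+1\geq3$ in case (D).
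\end{proof}

For completeness, we first recover the cases due to Hug \cite{Hug}. Here a single direction is enough.

\begin{lemma}[The pairs with $j\leq n-1$]\label{Lem:Hug}
Theorem~\ref{Thm:A} holds if $j\leq n-1$ and $(i,j)\neq(1,n-1)$.
\end{lemma}

\begin{proof}
Fix a direction in which \eqref{Eq:Local} holds for both $i$ and $j$. If $i\geq2$, apply Lemma~\ref{Lem:Algebra} with the index $i$. If $i=1$, apply it with the index $j$. Now use \eqref{Eq:Local} for the other index. In case (R) take $E$ spanned by some of the first $n-1$ basis vectors. In case (D) take $E$ meeting the kernel of the degenerate operator non-trivially. We obtain
\[
\mu^i+\mu'^{\,i}=2b_i,\qquad \mu^j+\mu'^{\,j}=2b_j .
\]
The inequality between power means gives $b_j^{1/j}\geq b_i^{1/i}$, so $K$ is a ball by Lemma~\ref{Lem:Iso}.
\end{proof}

In the next two lemmas the equations at a single direction are not contradictory, and Theorem~\ref{Thm:Gap} is needed.

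\begin{lemma}[The pairs $(i,n)$]\label{Lem:in}
Theorem~\ref{Thm:A} holds if $2\leq i\leq n-2$ and $j=n$.
\end{lemma}

\begin{proof}
Scale $K$ so that $b_i=1$, and suppose that $K$ is not a ball. By Lemma~\ref{Lem:Iso}, $a:=b_n^{1/(n-i)}<1$. For almost every $u$, Lemma~\ref{Lem:Algebra} gives
\[
r_2(u)=r_3(u)=\mu,\qquad r_2(-u)=\mu',\qquad \mu^i+\mu'^{\,i}=2 .
\]
In case (R) we also have $\mu^{i-1}x_n+\mu'^{\,i-1}y_n=2$, and therefore
\[
2b_n=\det X+\det Y=\mu^{n-i}\cdot\mu^{i-1}x_n+\mu'^{\,n-i}\cdot\mu'^{\,i-1}y_n\geq2\min(\mu,\mu')^{n-i}.
\]
In case (D) we have $\min(\mu,\mu')=0$. So in both cases one of the numbers $r_2(u)$, $r_2(-u)$ is at most $a$, and the other is greater than $1$.

At a regular point with $r_n=\infty$, at most $i-1\leq n-3$ radii are non-zero, by Lemma~\ref{Lem:Local}(b). There $r_2=r_3=0$. Thus $r_2=r_3$ and $r_2\notin(a,1)$ almost everywhere on $\Sigma$. But each of the sets $\{r_2\leq a\}$ and $\{r_2>1\}$ occupies half of the sphere. This contradicts Theorem~\ref{Thm:Gap} with $k=2$.
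\end{proof}

\begin{lemma}[The pair $(1,n-1)$]\label{Lem:1n-1}
Theorem~\ref{Thm:A} holds if $n\geq3$ and $(i,j)=(1,n-1)$.
\end{lemma}

\begin{proof}
Scale $K$ so that $b_1=1$, and suppose that $K$ is not a ball. Then $\beta:=b_{n-1}<1$. Since $h(w)+h(-w)=2|w|$, both $h$ and $2|\cdot|-h$ are convex, so $h$ is $C^{1,1}$ away from the origin. In particular, $K$ is strictly convex. By Lemma~\ref{Lem:Local}(b), all radii at regular points are finite.

Fix a direction in which \eqref{Eq:Local} holds. Then $Y=2\Id-X$, so the eigenvalues satisfy $y_l=2-x_l$, and $x_I+y_I=2\beta$ for $|I|=n-1$. The $x_l$ are not all equal, because $x^{n-1}+(2-x)^{n-1}\geq2$ on $[0,2]$. Suppose that $x_l\neq x_m$, and let $S$ consist of the other $n-2$ indices. Subtracting the equations for $S\cup\{l\}$ and $S\cup\{m\}$ gives $x_S=y_S$. Substituting back, we find
\begin{equation}\label{Eq:Two}
x_S=y_S=\beta .
\end{equation}
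If $x_l,x_m,x_s$ were pairwise distinct, then \eqref{Eq:Two} for the pairs $(l,m)$ and $(l,s)$ would give $x_s=x_m$. So there are exactly two eigenvalues $\rho<\rho'$. If $q$ and $q'=n-q$ are their multiplicities, then
\[
\rho^{q-1}\rho'^{\,q'-1}=(2-\rho)^{q-1}(2-\rho')^{q'-1}=\beta .
\]
If $q=1$, this forces $\rho'=1$ and $\beta=1$, which is excluded. Hence $q\geq2$, and likewise $q'\geq2$.

The first equality now shows that $0<\rho<1<\rho'<2$ and that, for fixed $q$, the number $\rho'$ is a strictly decreasing function of $\rho$. Along this curve the product
\[
\big(\rho(2-\rho)\big)^{q-1}\big(\rho'(2-\rho')\big)^{q'-1}
\]
is strictly increasing. It must equal $\beta^2$, so $\rho$ is determined by $q$.

We have shown that almost everywhere $r_1=r_2$, and that $r_1$ lies in a fixed finite set of positive numbers. By Theorem~\ref{Thm:Gap} with $k=1$, the function $r_1$ is almost everywhere equal to one constant $\rho$.

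The function $h-\rho|\cdot|$ is $C^{1,1}$ away from the origin, and its Hessian is positive semidefinite almost everywhere. Hence it is the support function of a compact convex set $K_c$, and $K=K_c+\rho B$. The formal core is thus a true core. By the Steiner formula for inner parallel bodies, its surface area is
\[
\int_{\Sph^n}\det\big(X(u)-\rho\Id\big)\,du=0 .
\]
So $K_c$ lies in a hyperplane, and the face of $K$ in the normal direction is a translate of $K_c$. Since $K$ is strictly convex, $K_c$ is a point. Then $K$ is a ball, contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:A}]
The pairs with $j\leq n-1$ are covered by Lemmas~\ref{Lem:Hug} and~\ref{Lem:1n-1}. The admissible pairs with $j=n$ are covered by Lemma~\ref{Lem:in}.
\end{proof}

\section{Proof of the result for the two top projection functions (Theorem~\ref{Thm:B})}\label{Sec:B}

Let $K$ be as in Theorem~\ref{Thm:B}. By \eqref{Eq:Measure} with $i=n$, the area of any Borel subset of $\partial K$ is at most $2b_n$ times the integral of the Gauss curvature over it. So the Gauss curvature is at least $1/(2b_n)$ everywhere. Consequently $h\in C^2(\Sph^n)$, and $X$, $Y$ are continuous and positive definite.

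The constants $b_{n-1}$ and $b_n$ scale with different powers, so we may normalize $K$ by
\[
b_{n-1}=b_n=:\beta .
\]
By Lemma~\ref{Lem:Iso} we have $\beta\geq1$, with equality only for a ball. Our task is the reverse inequality $\beta\leq1$.

Lemma~\ref{Lem:Local}(a) says that
\[
\det X+\det Y=2\beta,\qquad \cof X+\cof Y=2\beta\Id .
\]
Put $\theta=\det X/(2\beta)\in(0,1)$ and $\bar\theta=1-\theta$. Then
\begin{equation}\label{Eq:Mean}
\det X=2\beta\theta,\qquad\det Y=2\beta\bar\theta,\qquad \theta X^{-1}+\bar\theta\,Y^{-1}=\Id .
\end{equation}

For a function $f$ on $\Sph^n$ let $\mathcal R[f]=\nabla^2f+f\Id$, where $\nabla$ is the covariant derivative on the sphere. Then $X=\mathcal R[h]$, $Y=\mathcal R[h_{-K}]$ and $\Id=\mathcal R[1]$. We consider the formal core at distance $1$, and set
\[
H=h-1,\qquad M=\mathcal R[H]=X-\Id,\qquad \Phi=\tfrac12\big(H^2+|\nabla H|^2\big).
\]
The point of this formal core with normal $u$ is $Hu+\nabla H$, so $\Phi$ is half of its squared distance from the origin. The function $\Phi$ is of class $C^1$, and $\nabla\Phi=M\nabla H$.

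The first lemma shows that a single point at which the formal core is convex or concave is enough.

\begin{lemma}[One semidefinite point]\label{Lem:Semi}
If $M$ is semidefinite at some point, then $\beta\leq1$.
\end{lemma}

\begin{proof}
By \eqref{Eq:Mean}, $X\leq\Id$ implies $Y\geq\Id$. So by symmetry we may assume $X\geq\Id$. Let $s_l\in(0,1]$ be the eigenvalues of $X^{-1}$. Those of $Y^{-1}$ are $1+(\theta/\bar\theta)(1-s_l)$, and hence
\[
\det Y^{-1}\geq1+\frac{\theta}{\bar\theta}\sum_l(1-s_l)\geq1+\frac{\theta}{\bar\theta}\big(1-\det X^{-1}\big).
\]
Therefore $1/\beta=\theta\det X^{-1}+\bar\theta\det Y^{-1}\geq\bar\theta+\theta=1$.
\end{proof}

We shall find such a point at the maximum of $\Phi$. Examining the extreme points of a hedgehog is a familiar device in $\R^3$. To make it work in higher dimensions we need the following family of equations.

\begin{lemma}[Equations for the formal core]\label{Lem:PDE}
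Let $f\in C^\infty(\Sph^n)$. Put $T=\mathcal R[f]$, $G=X^{-1}M$, and
\[
A=\frac{2\beta\theta}{\bar\theta}\,\big(\tr(GT)\Id-GT\big)X^{-1}.
\]
Then, in the weak sense,
\begin{equation}\label{Eq:PDE}
\Div(A\nabla\Phi)=\tr\big(AM(M-H\Id)\big).
\end{equation}
\end{lemma}

\begin{proof}
For a smooth function $g$ on $\Sph^n$, the tensor $\cof\mathcal R[g]$ is divergence free; see \cite{CY}. That is,
\[
\int_{\Sph^n}\tr\big(\cof\mathcal R[g]\,\nabla V\big)\,du=0
\]
for every $C^1$ vector field $V$. By approximation, this holds for all $g\in C^2(\Sph^n)$. Replace $g$ by $g+sf$ and differentiate at $s=0$. For invertible $Z$,
\[
\frac{d}{ds}\Big|_{s=0}\cof(Z+sT)=\det Z\cdot\Gamma(Z^{-1}),\qquad\text{where }\ \Gamma(W):=\tr(WT)\,W-WTW .
\]
Taking $g=h$, $g=h_{-K}$ and $g=1$, we see that the symmetric tensor
\[
Q:=\det X\cdot\Gamma(X^{-1})+\det Y\cdot\Gamma(Y^{-1})-2\beta\,\Gamma(\Id)
\]
is weakly divergence free.

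The map $\Gamma$ is quadratic, and by \eqref{Eq:Mean} the identity is the weighted mean of $X^{-1}$ and $Y^{-1}$. So $Q$ is a variance:
\[
Q=2\beta\Big(\theta\,\Gamma(X^{-1})+\bar\theta\,\Gamma(Y^{-1})-\Gamma\big(\theta X^{-1}+\bar\theta Y^{-1}\big)\Big)=2\beta\theta\bar\theta\;\Gamma\big(X^{-1}-Y^{-1}\big).
\]
Again by \eqref{Eq:Mean}, $\bar\theta(X^{-1}-Y^{-1})=X^{-1}-\Id=-G$. Hence
\[
Q=\frac{2\beta\theta}{\bar\theta}\,\Gamma(G)=AM .
\]

Now test $Q$ against $V=\psi\nabla H$, with $\psi$ smooth. Since $\nabla^2H=M-H\Id$ and $Q\nabla H=A\nabla\Phi$, we obtain
\[
\int_{\Sph^n}\langle A\nabla\Phi,\nabla\psi\rangle\,du+\int_{\Sph^n}\psi\,\tr\big(AM(M-H\Id)\big)\,du=0 .
\]
This is \eqref{Eq:PDE}.
\end{proof}

\begin{remark}
The tensor $Q$ is the analogue, in degree $n-2$, of the expressions $\cof X+\cof Y-2\beta\Id$ and $\det X+\det Y-2\beta$ of degrees $n-1$ and $n$. These two vanish, so $Q$ plays the role of a second difference over three consecutive indices. As in \cite{CDT}, this second difference is expressed through the core.
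\end{remark}

\begin{lemma}[The farthest point]\label{Lem:Far}
If $\Phi$ attains its maximum at $u_0$, then $M(u_0)$ is semidefinite.
\end{lemma}

\begin{proof}
Suppose not. Choose an orthonormal basis in which $M(u_0)=\diag(m_l)$. At $u_0$ we then have $X=\diag(1+m_l)$ and $G=\diag(g_l)$, where $g_l=m_l/(1+m_l)$. The set $\Lambda=\{l:m_l\neq0\}$ has at least two elements. Since both signs occur, we may assume that $m_1\neq0$ and $m_1H(u_0)\leq0$.

Let $\varepsilon>0$. Put $a_1=1$ and $a_l=\varepsilon$ for the other $l\in\Lambda$, and let
\[
\alpha=\frac1{|\Lambda|-1}\sum_{l\in\Lambda}a_l>0 .
\]
Let $T_0$ be diagonal, with entries $(\alpha-a_l)/g_l$ for $l\in\Lambda$ and $0$ for $l\notin\Lambda$. Extend it by $T_0u_0=0$, and take $f(u)=\frac12\langle T_0u,u\rangle$ in Lemma~\ref{Lem:PDE}. Then $T(u_0)=T_0$, and at $u_0$
\[
\tr(GT)=|\Lambda|\,\alpha-\sum_{l\in\Lambda}a_l=\alpha .
\]
Setting $a_l=\alpha$ for $l\notin\Lambda$, we find that
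\[
A(u_0)=\frac{2\beta\theta}{\bar\theta}\,\diag\Big(\frac{a_l}{1+m_l}\Big)
\]
is positive definite. The right-hand side of \eqref{Eq:PDE} at $u_0$ equals
\[
\frac{2\beta\theta}{\bar\theta}\bigg(\frac{m_1^2-m_1H}{1+m_1}+\varepsilon\sum_{l\in\Lambda\setminus\{1\}}\frac{m_l^2-m_lH}{1+m_l}\bigg).
\]
The first term is positive, so we can fix $\varepsilon$ for which the whole expression is positive.

All the coefficients are continuous. Hence, in a small ball around $u_0$, equation \eqref{Eq:PDE} is uniformly elliptic and its right-hand side is positive. By the strong maximum principle \cite[Theorem 8.19]{GT}, a weak subsolution of a uniformly elliptic equation in divergence form with bounded coefficients is constant if it attains an interior maximum. So $\Phi$ is constant in this ball. But then the left-hand side of \eqref{Eq:PDE} vanishes there, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:B}]
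The continuous function $\Phi$ attains its maximum on $\Sph^n$. Lemmas~\ref{Lem:Far} and~\ref{Lem:Semi} give $\beta\leq1$. So equality holds in Lemma~\ref{Lem:Iso}, and $K$ is a ball.
\end{proof}

\section{Concluding remarks}\label{Sec:Remarks}

\subsection{Three projection functions.}
Among three distinct indices in $\{1,\dots,n\}$, the two smaller ones are at most $n-1$. Theorem~\ref{Thm:A} therefore has the following consequence, with no exceptional indices and no regularity assumption.

\begin{theorem}[Three constant projection functions]
A convex body in $\R^{n+1}$ with three different constant projection functions among those of orders $1,\dots,n$ is a ball.\qed
\end{theorem}

\subsection{The remaining cases.}
In Lemma~\ref{Lem:Far}, the operator $A$ is adapted to the value of $M$ at one point. This uses the continuity of $X$, and it is the main obstacle to extending our proof of Theorem~\ref{Thm:B} to general convex bodies.

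For the pair $(1,n)$, normalized by $b_1=1$, the hypothesis reduces to the single equation
\[
\det(\Id+M)+\det(\Id-M)=2b_n .
\]
One point where $M$ is semidefinite would again be enough, since the left-hand side is at least $2$ at such a point. However, this equation does not force a multiple radius, so Theorem~\ref{Thm:Gap} does not apply. Nor does it provide the relation between $X^{-1}$ and $Y^{-1}$ used in Lemma~\ref{Lem:PDE}. For bodies with $C^2$ boundary, the following is now all that is left of Nakajima's problem.

\begin{problem}
Let $n\geq3$. Must a convex body in $\R^{n+1}$ of constant width and constant brightness be a ball?
\end{problem}

\end{document}
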